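\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short construction of SLE$_\kappa(\rho)$ bubble measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhan constructed the rooted SLE$_\kappa(\rho)$ bubble measure for all $\kappa>0$ and $\rho>-2$. He showed that it is characterized by its domain Markov property, is conformally covariant, and is the rescaled weak limit of chordal SLE$_\kappa(\rho)$ with merging endpoints. We give a short proof of these results that treats all parameters at once. Transition densities, spectral estimates and conditioned processes are replaced by one order-preserving coupling of a diffusion on $[0,1]$ with its stationary version. The weak limit then follows by dominated convergence.
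\end{abstract}

\tableofcontents

\section{Introduction}

Chordal SLE$_\kappa$ (\cite{Sch}) is a random curve joining two boundary points of a simply connected domain. Its variant SLE$_\kappa(\rho)$ (\cite{LSW}) depends on a third boundary point, the force point. Both are conformally invariant, and both have a domain Markov property (DMP): after a stopping time, the curve continues as a curve of the same type in the remaining domain. Background can be found in \cite{Law}.

A bubble is what such a curve becomes when its endpoints merge. SLE$_\kappa$ bubble measures were constructed in \cite{LSW} for $\kappa=\frac83$, in \cite{ShW} for $\kappa\in(\frac83,4]$, and in \cite{Zloop} for $\kappa\in(0,8)$. Zhan \cite{Z} then constructed the rooted SLE$_\kappa(\rho)$ bubble measure for all $\kappa>0$ and $\rho>-2$. It is a probability measure if $\rho\le\frac\kappa2-4$, and an infinite measure otherwise. Its samples arise as interfaces in conformal weldings of quantum disks (\cite{ARS,Wu1}). The thesis \cite{Wu2} contains an account of Zhan's construction.

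We reprove the main result of \cite{Z}, which consists of Theorems 3.1, 3.7 and 3.10 there. Existence, uniqueness, the law of the driving function and the boundary behavior are in Theorem \ref{thm-main}. Weak convergence and conformal covariance are in Theorem \ref{thm-weak}. No result of \cite{Z} is used. We do not revisit the decomposition theorems and the unrooted measures of \cite[Section 4]{Z}.

Both proofs follow the relative position $Y\in[0,1]$ of the driving function between two force points. A martingale turns $Y$ into a recurrent diffusion, at the price of a weight $Y^{-\beta}$. When $\beta>0$ this weight is unbounded, so convergence of $Y$ to equilibrium is not enough. In \cite{Z} the difficulty is met by pointwise estimates on the transition density, which come from its expansion in Jacobi polynomials (\cite{Ztip}). These feed into a construction of a quasi-stationary measure on two-sided paths, a computation of conditioned densities, and separate proofs that the masses and the normalized laws converge. The two ranges of $\rho$ are handled separately.

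Our observation is that the approximating curves start with $Y=1$, the largest possible value. If their process $Y'$ is run until it meets the stationary process $Y$ and is then glued to it, we get $Y'\ge Y$ at all times. So all the weights are dominated by the single integrable variable $Y^{-\beta}$. That the two processes meet follows in a few lines from the linearity of the drift (Lemma \ref{lem-coupling}). This one coupling gives uniqueness and convergence, and convergence gives covariance.

Several ingredients are borrowed. The process $Y$ and its logarithmic clock go back to \cite[Section 4]{SS}, and the martingale to \cite{SW} and \cite[Section 5]{MS2}. Removing the killing by a martingale is the usual approach to SLE Green's functions; see, e.g., \cite{LW}. Running independent copies until they meet is Doeblin's coupling (\cite{Lin}). From \cite{Z} we keep two ideas: completing a weighted initial piece by a chordal curve, and comparing coupled curves through a distortion bound.

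Section \ref{sec-prelim} fixes the definitions, lists the standard facts about SLE that we use, and proves three lemmas. Section \ref{sec-bubbles} proves the theorems. Throughout, $\kappa>0$ and $\rho>-2$. The main symbols are introduced as follows.
\begin{itemize}
\item Section \ref{sec-loewner}: $E_R$, $\xi_t$, $\zeta$, $V_t$, $X_t$, $L_t$, $\sigma_\ell$, $A_\ell$, $Y_\ell$, $f_\ell$.
\item Section \ref{sec-sle}: $\PP_\xi$, $\PP^*_\xi$, $\PP^*$, $\alpha$, $\beta$, $\rho^*$, $h_t$.
\item Section \ref{sec-jacobi}: $p$, $q$, $\pi$, $\Lambda$.
\end{itemize}

\section{Preliminary}\label{sec-prelim}

\subsection{Loewner curves}\label{sec-loewner}

Let $\overline\HH$ be the closure of the upper half plane $\HH$ in the Riemann sphere, so that $\pa\HH=\R\cup\{\infty\}$. A curve is a continuous map $\gamma:[0,T]\to\overline\HH$, taken up to increasing reparametrization. The distance between two curves is the infimum, over parametrizations, of their uniform distance in the spherical metric $|dz|/(1+|z|^2)$. Stopping times $\tau$ and $\sigma$-algebras $\F_\tau$ refer to the right-continuous natural filtration, and are required not to depend on the parametrization. The function $\rad(\gamma)=\sup|\gamma|\in[0,\infty]$ is continuous. We put $E_R=\{\rad>R\}$.

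Let $g_t$ map the unbounded component of $\HH\setminus\gamma[0,t]$ conformally onto $\HH$, with $g_t(z)-z\to0$ at $\infty$. We call $\gamma$ a Loewner curve aimed at $\infty$ if, after $[0,T)$ is reparametrized by capacity, $\pa_tg_t=2/(g_t-W_t)$ for a continuous real function $W$, each $g_t^{-1}$ extends continuously to $\overline\HH$, and $\gamma(t)=g_t^{-1}(W_t)$. Conformal maps give Loewner curves in other domains and with other targets. Recall two basic properties (\cite[Chapter 4]{Law}). Loewner curves with a common target can be concatenated, and the target can be moved along a boundary arc that the curve has not met.

\begin{Definition}
A \emph{Loewner bubble} is a nonconstant curve with $\gamma(0)=\gamma(T)=0$ such that, for every $0<t<T$, $\gamma|_{[0,t)}$ is a Loewner curve in $\HH$ aimed at some boundary point.
\end{Definition}

Each Loewner curve below comes with an open boundary arc $I_0$, which omits the starting point and whose closure contains the target. For a bubble, $I_0=\pa\HH\setminus\{0\}$. For $t<T$, let $D_t$ and $I_t$ be the components of $\HH\setminus\gamma[0,t]$ and $I_0\setminus\gamma[0,t]$ adjacent to the target. For a bubble we use the target of any longer initial segment; the choice does not matter, since $D_t$ is the component that $\gamma$ enters next. Let $I_t$ run counterclockwise from $v_t$ to $x_t$, and let $w_t$ be the tip, all three being regarded as prime ends of $D_t$. The \emph{state} at time $t$ is
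\[\xi_t=(D_t;w_t,v_t,x_t).\]

Suppose a Loewner curve from $0$ is stopped in a state $(D;w,v,x)$ with $w\ne x$, and is continued by a Loewner curve in $D$ from $w$ to $x$ with initial arc $(v,x)$. By the two properties above, every proper initial segment of the result is a Loewner curve, aimed at any point of the current arc. Its later states are therefore those of the second piece, and it is a bubble if $x$ lies at $0$.

Now let $I_0=\pa\HH\setminus[x_0,v_0]$, where $x_0\le0\le v_0$. Let $\zeta$ be the first time that $\infty\notin I_t$, or $T$ if there is none. Before $\zeta$ the curve is aimed at $\infty$, and we parametrize it by capacity. Put
\[V_t=g_t(v_t),\qquad X_t=g_t(x_t),\qquad L_t=V_t-X_t .\]
Then $X\le W\le V$ and $X\le0\le V$, and the \emph{level} $L$ is continuous and strictly increasing. For positive $\ell\ge L_0$, let $\sigma_\ell$ be the time at which $L=\ell$, or $T$ if there is none. On the event $A_\ell=\{\sigma_\ell<\zeta\}$, define
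\[Y_\ell=\frac{W_{\sigma_\ell}-X_{\sigma_\ell}}{\ell}\in[0,1],\qquad f_\ell(z)=g_{\sigma_\ell}^{-1}(X_{\sigma_\ell}+z).\]
Thus $f_\ell$ maps $(\HH;\ell Y_\ell,\ell,0)$ to $\xi_{\sigma_\ell}$.

By reflection, $g_t$ maps the complement of a continuum containing $0$ onto the complement of $[X_t,V_t]$. Koebe's theorem and the bound $|g_t(z)-z|\le3\max|\gamma[0,t]|$ of \cite[(3.12)]{Law} give, on $A_\ell$,
\begin{equation}\label{size}
\frac\ell4\le\max\{|z|:z\in\gamma[0,\sigma_\ell]\cup[x_0,v_0]\}\le\ell,\qquad \sup_{z\in\HH}|f_\ell(z)-z|\le4\ell .
\end{equation}
After $\zeta$ the curve stays in the closure of $D_\zeta$, which is a bounded component if $\gamma[0,\zeta]$ is bounded. Hence $E_\ell\subset A_\ell$. For bubbles we also have $A_\ell\subset E_{\ell/5}$ and $\sigma_\ell>0$. As $\ell\downarrow0$, $\sigma_\ell$ decreases to $0$ and the events $A_\ell$ exhaust all bubbles.

\subsection{SLE$_\kappa(\rho)$ processes}\label{sec-sle}

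For $x\le w\le v$, the SLE$_\kappa(\rho,\rho_-)$ at $(w;v,x)$ is driven by the solution of
\begin{equation}\label{sle}
dW=\sqrt\kappa\,dB+\frac{\rho\,dt}{W-V}+\frac{\rho_-\,dt}{W-X},\qquad dV=\frac{2\,dt}{V-W},\qquad dX=\frac{2\,dt}{X-W}
\end{equation}
with $X\le W\le V$, started from $(W,V,X)=(w,v,x)$. The equations hold in integrated form, with absolutely convergent integrals. As usual, $v=w$ stands for $w^+$, and $x=w$ for $w^-$. If $\rho_-\le-2$, we require $x<w$ and stop when $W=X$. We use three standard facts.

\begin{itemize}
\item[(S1)] (\cite[Theorems 1.3 and 2.2]{MS1}) If $\rho_->-2$, the solution exists for all time. It is unique in law, strong Markov, and covariant under Brownian scaling. It generates a Loewner curve that tends to $\infty$, and $V,X$ are the images under $g_t$ of the ends of $I_t$, where $I_0=(v,x)$.
\end{itemize}

The case $\rho_-=0$ is SLE$_\kappa(\rho)$. For a state $\xi=(D;w,v,x)$ with $w\ne x$, let $\PP_\xi$ be the law of its conformal image in $D$, running from $w$ to $x$ with force point $v$, and take $I_0=(v,x)$. Our domains have locally connected boundaries, so this is a curve in $\overline\HH$. By (S1) it has the DMP: given $\F_\tau$, on $\{\tau<T\}$ the rest of the curve has law $\PP_{\xi_\tau}$.

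\begin{itemize}
\item[(S2)] (\cite[Theorem 3]{SW}) Let $\xi=(\HH;w,v,x)$ with $x<w\le v$. Under $\PP_\xi$, the curve before $\zeta$ is an SLE$_\kappa(\rho,\kappa-6-\rho)$ at $(w;v,x)$, run until $W$ first meets $X$, or forever if they never meet.
\item[(S3)] (\cite{Dub,MS1,MSW}) Under $\PP_\xi$, the curve a.s.\ avoids $I_0$ if $\rho\ge\frac\kappa2-2$, and covers $I_0$ if $\rho\le\frac\kappa2-4$. In the remaining range it a.s.\ misses any given point of $I_0$, and hits $I_0$ at points accumulating at $x$.
\end{itemize}

In \cite{SW} the process is also stopped when $W=V$. The proof there applies It\^o's formula to the image of $W$ under a $C^1$ family of M\"obius maps, and compares drifts at times when $W\ne V$. It remains valid after collisions, because the drifts in (\ref{sle}) are absolutely continuous and the collision times have Lebesgue measure zero.

Define
\[\beta=\max\Big\{0,\frac{2\rho+8-\kappa}{\kappa}\Big\},\qquad \alpha=\frac{(\rho+2)\beta}2,\qquad \rho^*=\kappa-6-\rho+\kappa\beta .\]
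So $\alpha=\beta=0$ exactly when $\rho\le\frac\kappa2-4$, and $\rho^*=\max\{\kappa-6-\rho,\rho+2\}\ge\frac\kappa2-2$. For $\xi=(\HH;w,v,x)$, let $\PP^*_\xi$ be the law of SLE$_\kappa(\rho,\rho^*)$ at $(w;v,x)$. We write $\PP^*$ when $w=v=x=0$. Finally, put
\[h_t=L_t^{\rho\beta/2}(W_t-X_t)^\beta,\qquad\text{so that}\qquad h_{\sigma_\ell}=\ell^\alpha Y_\ell^\beta .\]

\subsection{Jacobi processes}\label{sec-jacobi}

For a solution of (\ref{sle}), let $y=(W-X)/L$. Then $dL=2\,dt/(Ly(1-y))$. Using the level $\ell$ as the parameter, we get
\begin{equation}\label{recover}
dt=\tfrac12\ell Y_\ell(1-Y_\ell)\,d\ell,\qquad dX=-(1-Y_\ell)\,d\ell,\qquad W=X+\ell Y_\ell .
\end{equation}
So $Y$ and $x_0$ determine the curve. Moreover, $Y|_{[\ell_1,\ell_2]}$ determines $W-X_{\sigma_{\ell_1}}$ and $X-X_{\sigma_{\ell_1}}$ between the levels $\ell_1$ and $\ell_2$, as functions of the elapsed capacity time. If the solution lives forever, then the curve is unbounded, and all levels are reached by (\ref{size}).

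From $dy=(dW-dX)/L-y\,dL/L$ we find that, in the time $s=\log\ell$ and for a new Brownian motion $B$,
\begin{equation}\label{sde}
dY=\sqrt{\tfrac\kappa2Y(1-Y)}\,dB+\tfrac12\big[(\rho_-+2)(1-Y)-(\rho+2)Y\big]\,ds .
\end{equation}
By the Yamada--Watanabe theorem (\cite[Chapter IX]{RY}), this equation has uniqueness in law, also when it is stopped at a hitting time. When $\rho_-=\rho^*$, we call $(Y_\ell)$ a \emph{Jacobi process}. In the terminology of \cite{Z}, $2Y-1$ is then a radial Bessel process, up to a linear change of the time $s$. Put
\[p=2(\rho^*+2)/\kappa\ge1,\qquad q=2(\rho+2)/\kappa>0,\]
and note that $p=1+\beta$ if $\beta>0$. The scale density $y^{-p}(1-y)^{-q}$ is not integrable at $0$, so a Jacobi process started in $(0,1]$ never hits $0$. By It\^o's formula, if $n$ is a positive integer, or if $n\in\R$ and $Y>0$, the drift of $Y^n$ is
\begin{equation}\label{drift}
\tfrac{\kappa n}4\big[(p+n-1)Y^{n-1}-(p+q+n-1)Y^n\big].
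\end{equation}

\begin{Lemma}\label{lem-stat}
Under $\PP^*$, the Jacobi process $(Y_\ell)_{\ell>0}$ is stationary in $\log\ell$ and never vanishes. Its marginal law $\pi$ has density proportional to $y^{p-1}(1-y)^{q-1}$. In particular, $\int y^{-\beta}\pi(dy)<\infty$.
\end{Lemma}

\begin{proof}
Stationarity is the scale invariance of $\PP^*$. Hence (\ref{drift}) has mean zero, and
\[\EE^*[Y_\ell^n]=\frac{p+n-1}{p+q+n-1}\,\EE^*[Y_\ell^{n-1}],\qquad n\ge1 .\]
These are the moments of the stated Beta law. Thus $Y_\ell>0$ a.s.\ for each $\ell$, and then $Y$ stays positive at all later levels. The integral is finite because $p>\beta$.
\end{proof}

\begin{Lemma}\label{lem-coupling}
There is a function $\omega$ with $\omega(0^+)=0$ such that the following holds. A Jacobi process $(Y'_\ell)_{\ell\ge\eps}$ with any initial law can be coupled with the stationary process $Y$ so that $Y'=Y$ from a random level $\Lambda\ge\eps$ on, where
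\[\PP[\Lambda>\ell]\le\omega(\eps/\ell),\qquad \ell>\eps .\]
If $Y'_\eps=1$, then in this coupling $Y'\ge Y$ at all levels $\ell\ge\eps$.
\end{Lemma}

\begin{proof}
Let $Z$ have the law of $Y'$ and be independent of $Y$. Let $\Lambda$ be the first level at which $\Delta=Z-Y$ vanishes. Set $Y'=Z$ before $\Lambda$ and $Y'=Y$ afterwards. This process solves (\ref{sde}), so it has the required law. It stays above $Y$ if it starts at $1$.

The drift of $\Delta$ is $-c\Delta$, where $c=\kappa(p+q)/4>0$. So $\ell^c\Delta_\ell$ is a martingale. It keeps its sign until it vanishes at $\Lambda$, and optional stopping gives
\[\ell^c\,\EE[|\Delta_\ell|;\Lambda>\ell]=\eps^c\,\EE|\Delta_\eps|\le\eps^c .\]
Since $Y_\ell$ has law $\pi$ and is independent of $Z_\ell$, for every $\delta>0$,
\[\PP[\Lambda>\ell]\le\PP[|\Delta_\ell|\le\delta]+\delta^{-1}(\eps/\ell)^c\le\sup_z\pi([z-\delta,z+\delta])+\delta^{-1}(\eps/\ell)^c .\]
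Take $\delta=(\eps/\ell)^{c/2}$, and recall that $\pi$ has no atoms.
\end{proof}

\begin{Lemma}\label{lem-girsanov}
Let $\xi=(\HH;w,v,x)$ with $x<w\le v$ and $x\le0\le v$. For every stopping time $\tau$,
\[\PP_\xi=\frac{h_0}{h_\tau}\cdot\PP^*_\xi\qquad\text{on }\F_\tau\cap\{\tau<\zeta\}.\]
\end{Lemma}

\begin{proof}
If $\beta=0$, this is (S2). Let $\beta>0$. Since $p=1+\beta$, the drift (\ref{drift}) for $n=-\beta$ equals $\frac{\kappa\beta q}4Y^{-\beta}=\alpha Y^{-\beta}$. So $1/h=\ell^{-\alpha}Y^{-\beta}$ is a local martingale under $\PP^*_\xi$. It is bounded up to the first time $\theta_k$ at which $Y\le1/k$ or $L\ge k$. By Girsanov's theorem, weighting by $h_0/h_{\theta_k}$ adds $-\frac{\kappa\beta}2(1-Y)$ to the drift in (\ref{sde}) before $\theta_k$. This replaces $\rho^*$ by $\rho^*-\kappa\beta=\kappa-6-\rho$. By (S2), uniqueness in law and (\ref{recover}), the formula holds on $\F_\tau\cap\{\tau<\theta_k\}$. Finally, $\theta_k\uparrow\zeta$ under both measures.
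\end{proof}

Normalized conformal maps compose, so $W,V,X,h$ and $\zeta$ are preserved when the part of a curve after a time $t<\zeta$ is mapped by $g_t$. Lemma \ref{lem-girsanov} therefore also applies to the continuation from any state $\xi_t$ with $t<\zeta$ and $W_t>X_t$, with $h_t$ in place of $h_0$.

\section{Rooted SLE$_\kappa(\rho)$ Bubbles}\label{sec-bubbles}

\subsection{The construction}

A $\sigma$-finite measure on Loewner bubbles \emph{has the DMP} if the following holds for every strictly positive stopping time $\tau$. On $\{\tau<T\}$ we have $w_\tau\ne x_\tau$ almost everywhere, and the measure is obtained from its restriction to $\F_\tau$ by continuing the curve with the probability kernel $\PP_{\xi_\tau}$.

\begin{Theorem}\label{thm-main}
Let $\kappa>0$ and $\rho>-2$. There is a $\sigma$-finite measure $\mu$ on Loewner bubbles with the following properties.
\begin{itemize}
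\item[(i)] $\mu$ has the DMP, and $\mu(E_R)<\infty$ for every $R>0$. Its total mass is $1$ if $\rho\le\frac\kappa2-4$, and is infinite otherwise.
\item[(ii)] For every strictly positive stopping time $\tau$, $\mu=h_\tau^{-1}\cdot\PP^*$ on $\F_\tau\cap\{\tau<\zeta\}$.
\item[(iii)] If $\rho\le\frac\kappa2-4$, then $\mu$-almost every bubble visits all of $\pa\HH$. If $\rho\ge\frac\kappa2-2$, it meets $\pa\HH$ only at $0$. In the remaining range it meets $\pa\HH$ in a compact subset of $\R$ that accumulates at $0$.
\end{itemize}
Every measure on Loewner bubbles that has the DMP and is finite on each $E_R$ is a constant multiple of $\mu$.
\end{Theorem}

\begin{Remark}
Part (ii) says that the bubble before $\zeta$ is an SLE$_\kappa(\rho,\kappa-6-\rho)$ at $(0;0^+,0^-)$. If $\rho\le\frac\kappa2-4$, this is literally so, since $h=1$ and $\rho^*=\kappa-6-\rho$. Otherwise $\PP^*$ is the law of SLE$_\kappa(\rho,\rho+2)$, and $h^{-1}$ is the density by which that infinite ``law'' is specified in \cite{Z}. In particular, our normalization agrees with the one there.
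\end{Remark}

\begin{proof}[Proof of Theorem \ref{thm-main}]
\emph{Existence.} Under $\PP^*$ we have $W_t>X_t$ for all $t>0$, by Lemma \ref{lem-stat}. So the point $x_t$ does not move, and by (\ref{size}) it lies at $0$. For $\ell>0$, define a measure $\mu_\ell$ as follows. Run a curve of law $\PP^*$ until $\sigma_\ell$, continue it with a curve of law $\PP_{\xi_{\sigma_\ell}}$, and weight the result by $1/h_{\sigma_\ell}$. Then $\mu_\ell$ is carried by bubbles in $A_\ell$, and its total mass is
\begin{equation}\label{mass}
\ell^{-\alpha}\int y^{-\beta}\pi(dy)\in(0,\infty).
\end{equation}

Let $\tau$ be a stopping time and $\eps>0$. Given the curve up to $\sigma_\eps$, the time $\max\{\tau-\sigma_\eps,0\}$ is a stopping time for the continuation. This has two consequences.
\begin{itemize}
\item[(a)] $\mu_\eps$ has the DMP at $\tau$ on the event $\{\sigma_\eps<\tau<T\}$, because chordal SLE$_\kappa(\rho)$ has it.
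\item[(b)] $\mu_\eps=h_\tau^{-1}\cdot\PP^*$ on $\F_\tau\cap\{\sigma_\eps<\tau<\zeta\}$. Indeed, by Lemma \ref{lem-girsanov} and the Markov property of $\PP^*$, the continuation has density $h_{\sigma_\eps}/h_\tau$ with respect to the continuation under $\PP^*$.
\end{itemize}
For $\tau=\sigma_\ell$ with $\ell>\eps$, (a) and (b) say that the restriction of $\mu_\eps$ to $A_\ell$ is $\mu_\ell$. So there is a measure $\mu$ on bubbles whose restriction to $A_\ell$ is $\mu_\ell$ for every $\ell$. Letting $\eps\downarrow0$ in (a) and (b) gives the DMP and (ii). The rest of (i) follows from (\ref{mass}) and $E_R\subset A_R$.

Under $\mu_\ell$, the initial arc of the chordal continuation contains $\pa\HH\setminus[0,\ell]$ and ends at $0$. Applying (S3), with $\infty$ as the given point, and letting $\ell\downarrow0$, we get (iii).

\emph{Uniqueness.} Let $\mu'\ne0$ have the DMP and be finite on each $E_R$. Let $m_\ell$ be the restriction of $\mu'$ to $A_\ell$, weighted by $h_{\sigma_\ell}=\ell^\alpha Y_\ell^\beta$. This weight is bounded, and is positive almost everywhere by the DMP. Since $A_\ell\subset E_{\ell/5}$, the measure $m_\ell$ is finite.

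Let $\eps<\ell$, and let $H\ge0$ be a function of $Y|_{[\eps,\ell]}$. The DMP at $\sigma_\eps$ and Lemma \ref{lem-girsanov} give
\[\int H\,dm_\ell=\int\EE_{\eps,Y_\eps}[H]\,dm_\eps ,\]
where $\EE_{\eps,y}$ refers to a Jacobi process started from $y$ at level $\eps$. So all the $m_\ell$ have the same mass $C\in(0,\infty)$, and under $m_\ell/C$ the process $Y|_{[\eps,\ell]}$ is a Jacobi process. By Lemma \ref{lem-coupling}, for $\eps<\ell_1<\ell$ the law of $Y|_{[\ell_1,\ell]}$ is within $\omega(\eps/\ell_1)$ of the stationary law in total variation. Letting $\eps\downarrow0$ and then $\ell_1\downarrow0$, we see that $Y|_{(0,\ell]}$ has the stationary law.

By the DMP and (S2), the relations (\ref{recover}) hold under $\mu'$ at all positive levels before $\zeta$. Also, $t$ and $X$ tend to $0$ with the level. Hence the curve stopped at $\sigma_\ell$ has the same law under $m_\ell/C$ as under $\PP^*$. Dividing by $h_{\sigma_\ell}$ and using the DMP at $\sigma_\ell$, we get $\mu'=C\mu_\ell$ on $A_\ell$. These events exhaust all bubbles, so $\mu'=C\mu$.
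\end{proof}

\subsection{Weak convergence}

For $x<0<w$, let $\PP_{w,x}$ be the law of SLE$_\kappa(\rho)$ in $\HH$ from $w$ to $x$ with force point $w^+$. Weak convergence refers to the metric on curves from Section \ref{sec-loewner}.

\begin{Theorem}\label{thm-weak}
The following hold as $w\downarrow0$ and $x\uparrow0$.
\begin{itemize}
\item[(i)] If $\rho\le\frac\kappa2-4$, then $\PP_{w,x}\to\mu$ weakly.
\item[(ii)] If $\rho>\frac\kappa2-4$, then $(w-x)^{-\alpha}\mathbf 1_{E_R}\PP_{w,x}\to\mathbf 1_{E_R}\mu$ weakly for every $R>0$.
\end{itemize}
In both cases, if $\phi$ is a conformal automorphism of $\HH$ fixing $0$, then the pushforward $\phi(\mu)$ equals $\phi'(0)^\alpha\mu$.
\end{Theorem}

\begin{proof}
Let $F$ be a bounded Borel function on curves that is continuous at $\mu$-almost every curve. If $\beta>0$, assume also that $F$ vanishes outside $E_\ell$ for some $\ell>0$. If $\beta=0$, take $\ell=1$. With $\eps=w-x$, we claim that
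\begin{equation}\label{claim}
\eps^{-\alpha}\int F\,d\PP_{w,x}\to\int F\,d\mu .
\end{equation}

Let $\eps<\ell$. Both integrals may be restricted to $A_\ell$: if $\beta>0$ this is because $E_\ell\subset A_\ell$, and if $\beta=0$ the event $A_\ell$ has full measure. Under $\PP_{w,x}$ we have $L_0=\eps$, $Y_\eps=1$ and $h_0=\eps^\alpha$. So Lemma \ref{lem-girsanov} and the DMP at $\sigma_\ell$, together with the definition of $\mu_\ell$, give
\begin{equation}\label{two}
\eps^{-\alpha}\int F\,d\PP_{w,x}=\ell^{-\alpha}\,\EE[(Y'_\ell)^{-\beta}F(\gamma')],\qquad \int F\,d\mu=\ell^{-\alpha}\,\EE[Y_\ell^{-\beta}F(\gamma)].
\end{equation}
Here $Y$ is the stationary Jacobi process. The curve $\gamma$ is built from $Y$ by (\ref{recover}) up to level $\ell$, and is continued by $f_\ell\circ\eta$, where $\eta$ has conditional law $\PP_{(\HH;\ell Y_\ell,\ell,0)}$. The primed objects are built in the same way from a Jacobi process $Y'$ with $Y'_\eps=1$, and with $X'_0=x$.

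Couple $Y'$ with $Y$ as in Lemma \ref{lem-coupling}. On $\{\Lambda<\ell\}$ we have $Y'_\ell=Y_\ell$, and we take $\eta'=\eta$ there. Along any sequence of pairs $(w,x)\to(0,0)$, all these couplings can be realized with the same $(Y,\eta)$.

On $\{\Lambda<\ell\}$ the two curves are close. By (\ref{recover}), their driving functions agree from level $\Lambda$ to level $\ell$, once they are recentered at $X_{\sigma_\Lambda}$ and $X'_{\sigma'_\Lambda}$ respectively. So for $u\in[\Lambda,\ell]$ we have $f_u=f_\Lambda\circ\psi_u$ and $f'_u=f'_\Lambda\circ\psi_u$ with the same map $\psi_u:\HH\to\HH$. (Primes on $f$ label the second curve.) By (\ref{size}),
\[|f_u-f'_u|\le8\Lambda\quad\text{on }\HH,\qquad \Lambda\le u\le\ell,\]
and by continuity this also holds on $\R$. Before level $\Lambda$, both curves lie in $\{|z|\le\Lambda\}$. At level $u\in[\Lambda,\ell]$ they are at the points $f_u(uY_u)$ and $f'_u(uY_u)$. After level $\ell$ they are $f_\ell\circ\eta$ and $f'_\ell\circ\eta$. Hence the distance between $\gamma$ and $\gamma'$ is at most $8\Lambda$.

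By Lemma \ref{lem-coupling}, $\Lambda\to0$ in probability. The law of $\gamma$ is absolutely continuous with respect to $\mu$, so $F$ is a.s.\ continuous at $\gamma$. Therefore $(Y'_\ell)^{-\beta}F(\gamma')\to Y_\ell^{-\beta}F(\gamma)$ in probability. Since $Y'\ge Y$, these variables are dominated by $\|F\|_\infty Y_\ell^{-\beta}$, which is integrable by Lemma \ref{lem-stat}. Dominated convergence in (\ref{two}) proves (\ref{claim}), and with it (i).

Next, let $F$ be bounded and continuous, and vanish outside some $E_R$. Then $F\circ\phi$ is a function of the same kind. For small $r>0$ we have $\phi(\PP_{r,-r})=\PP_{\phi(r),\phi(-r)}$, and $\phi(r)-\phi(-r)\sim2r\phi'(0)$ as $r\downarrow0$. Two applications of (\ref{claim}) give
\[\int F\circ\phi\,d\mu=\lim_{r\downarrow0}(2r)^{-\alpha}\int F\,d\PP_{\phi(r),\phi(-r)}=\phi'(0)^\alpha\int F\,d\mu .\]
The sets $E_R$ are open, have finite mass and exhaust the bubbles. So these functions $F$ determine the measures, and $\phi(\mu)=\phi'(0)^\alpha\mu$.

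Finally, taking $\phi$ to be a dilation gives $\mu(E_R)=R^{-\alpha}\mu(E_1)$. This is continuous in $R$, so $\mu(\rad=R)=0$. Thus (\ref{claim}) applies to $F=\mathbf 1_{E_R}G$ for every bounded continuous $G$, which is (ii).
\end{proof}

\end{document}
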